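\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\codim}{codim}
\newcommand{\piet}{\pi_1^{\mathrm{et}}}
\newcommand{\pigeo}{\pi_1^{\mathrm{et,geom}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hh}{\mathfrak{h}}

\title{Uniform Bounds for \'Etale Fundamental Groups of N\'eron Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

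\begin{document}
\maketitle

\begin{abstract}
Lu proved that the geometric \'etale fundamental group of the N\'eron model of an abelian variety over a number field $K$ is finite. He conjectured that its order is bounded in terms of $K$ and the dimension, and deduced the case of elliptic curves from Merel's theorem. We prove that, in every dimension, the order is uniformly bounded on the $K$-rational fibers of any semistable one-parameter family of abelian varieties. To do so, we bound the order, for a geometrically simple abelian variety, by a power of the ratio between its height and a measure of its bad reduction, and we control this ratio with the theorems of Roth and Siegel. For an arbitrary abelian variety, we also bound the order by a polynomial in the number of places where the reduction is not potentially good.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a number field $K$ of degree $d$. For an abelian variety $A/K$ of dimension $g$ with N\'eron model $\mathcal{A}/\OO_K$, write
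\[\pigeo(\mathcal{A})=\ker\big(\piet(\mathcal{A})\to\piet(\Spec\OO_K)\big).\]
The main theorem of \cite{Lu} says that this group is finite. The same paper proposes the following strengthening, and proves it for $g=1$ using Merel's torsion theorem.

\begin{conj}[{\cite[Conjecture 1.2]{Lu}}]\label{conj}
The order of $\pigeo(\mathcal{A})$ is bounded in terms of $K$ and $g$.
\end{conj}

Our first theorem establishes this uniformity along one-parameter families, for every $g$. Let $U$ be a smooth geometrically connected curve over $K$ with smooth completion $\overline U$, and let $\mathcal{Z}\to U$ be an abelian scheme with generic fiber $Z$. A \textbf{cusp} is a point of $\overline U(\overline K)$ at which $Z$ does not have potentially good reduction.

\begin{thm}\label{thm:family}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $Z$ has semistable reduction at every point of $\overline U$.
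\item[(b)] $Z$ is geometrically simple, and if $\overline U$ has genus $0$, the number of cusps is neither $1$ nor $2$.
\end{enumerate}
Then there is a constant $C$ such that, for every $t\in U(K)$, the N\'eron model $\mathcal{A}_t$ of $\mathcal{Z}_t$ satisfies $|\pigeo(\mathcal{A}_t)|\le C$.
\end{thm}

Case (a) includes every curve in a moduli space of polarized abelian varieties with full level $N\ge3$ structure.

The proof starts from the observation that the Cartier dual of $\pigeo(\mathcal{A})$ is a subgroup of $A^\vee$ whose points, over a field of semistable reduction, reduce into the identity component at \emph{every} finite place. Such a subgroup can only be large if bad reduction accounts for a small part of the height. In a family, this forces $t$ to be almost integral with respect to the cusps, and Diophantine approximation leaves only finitely many such $t$.

To make the middle step precise, choose a number field $F$ over which $A$ is semistable. At a finite place $v$ of $F$, let $q_v$ be the size of the residue field, $r_v$ the toric rank, and $\Phi_v$ the geometric component group. With $h_{\mathrm{F}}$ the stable Faltings height, put
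\[\delta(A)=\frac1{[F:\Q]}\sum_{r_v>0}|\Phi_v|^{1/r_v}\log q_v,\qquad \hh(A)=\max\{1,h_{\mathrm{F}}(A),\log d\}.\]
The first quantity does not depend on $F$. It is the finite part of the boundary height of Gao and Gu \cite{GG}. For an elliptic curve, it is the contribution of the finite places to the height of the $j$-invariant. Throughout, $c(g)$ denotes a positive constant depending only on $g$, which may change from line to line.

\begin{thm}\label{thm:ratio}
Let $A/K$ be geometrically simple of dimension $g$, with $\delta(A)>0$. Then
\[|\pigeo(\mathcal{A})|\le c(g)\left(\frac{\hh(A)}{\delta(A)}\right)^{2g}.\]
If $A_{\overline K}$ has a principal polarization, the exponent $2g$ can be replaced by $g$.
\end{thm}

For elliptic curves the resulting exponent $1$ is best possible; see the end of Section \ref{sec:bad}. The case $\delta(A)=0$ is covered by our last theorem, whose second assertion applies to every abelian variety.

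\begin{thm}\label{thm:place}
Let $A/K$ have dimension $g$. Suppose that $A$ has potentially good reduction at a finite place $v$, of order $m$ in the narrow class group of $K$. Then
\[|\pigeo(\mathcal{A})|\le c(g)\,d^{2g}\,q_v^{\,3g^24^gm}.\]
Consequently, if $s$ is the number of places of $K$ at which $A$ does not have potentially good reduction, then $|\pigeo(\mathcal{A})|\le C(K,g)\,(1+s)^{g^24^{g+1}}$.
\end{thm}

In particular, Conjecture \ref{conj} holds for the abelian varieties with potentially good reduction at one given place, and for those with a bounded number of bad places.

Here is how these theorems relate to earlier work. Finiteness statements for fundamental groups of arithmetic schemes appear in \cite{KL}, \cite{BC} and \cite{Ste}. Lu notes that his argument gives a bound exponential in the Faltings height, and that \cite{Ray} gives one in terms of the set of bad places. His height formula also shows that the isogeny attached to $\pigeo(\mathcal{A})$ has minimal degree, so the isogeny theorem \cite[Th\'eor\`eme 1.4]{GR14} gives a bound polynomial in $d$ and $\hh(A)$. These bounds are not uniform in a degenerating family. For rational torsion in one-parameter families, Cadoret and Tamagawa \cite{CT} bound the $\ell$-primary part for each fixed $\ell$, and Ellenberg, Hall and Kowalski \cite{EHK} show that each large prime $\ell$ occurs in only finitely many fibers. To our knowledge, a bound for all primes at once, as in Theorem \ref{thm:family}, is not known for rational torsion.

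The principle that torsion points on identity components are scarce goes back to Hindry and Silverman \cite{HS}, and was extended to higher dimension by Looper and Yap \cite{LY} and by Gao and Gu \cite{GG}. Section \ref{sec:bad} follows the scheme of \cite{GG} and \cite{GR25}, namely a small section, a zero estimate and Bost's slope inequality. The torsion bound of \cite{GG} involves the Szpiro ratio, as rational points need not lie on identity components. The points we consider are usually not rational, but they do lie on identity components. This is why the Szpiro ratio is absent from Theorem \ref{thm:ratio}, and why Roth's theorem can take the place of Szpiro's conjecture. Theorem \ref{thm:place} adapts the determinant argument of Faltings \cite{Fal} and Raynaud \cite{Ray}. For $K=\Q$, a bound of this kind already follows from local bounds on rational torsion, as in \cite{CX}.

We do not prove Conjecture \ref{conj} in full for any $g\ge2$. The constant in Theorem \ref{thm:family} depends on the family, and our proof does not make it effective.

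Section \ref{sec:prelim} recalls the uniformization of abelian varieties and studies the dual of $\pigeo(\mathcal{A})$. Sections \ref{sec:place} and \ref{sec:bad} prove Theorems \ref{thm:place} and \ref{thm:ratio}. In Section \ref{sec:family} we prove Theorem \ref{thm:family} and give examples.

\section{Finite \'Etale Covers and Bad Reduction}\label{sec:prelim}

We first collect the facts about $p$-adic uniformization that we need, and then apply them to covers of N\'eron models. For an ample line bundle $L$ on an abelian variety $B$, we write $\chi(L)=h^0(B,L)$, which is $1$ if $B=0$.

\subsection{Uniformization}

Let $k$ be a finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field of size $q$, and normalize $|\varpi|=q^{-1}$. Let $B/k$ be an abelian variety with split semistable reduction of toric rank $r$. Raynaud's uniformization writes
\[B(\overline k)=E(\overline k)/Y,\]
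where $E$ is an extension of an abelian variety $B_0$ with good reduction by a split torus $T$ of rank $r$. Let $X$ be the character group of $T$, and let $W=\Hom(X,\R)$. The valuation gives a homomorphism $\trop:E(\overline k)\to W$, which identifies the period lattice $Y$ with a subgroup of finite index in $\Hom(X,\Z)$. Put $\Sigma=W/Y$. We use the following facts from \cite{BL} and \cite[Chapters II, III]{FC}. For the statements about norms, see also \cite{FRSS} and \cite{dJS}.

\begin{enumerate}
\item[(U1)] These data are functorial in $B$. The component group is $\Phi=\Hom(X,\Z)/Y$, and a point reduces into the identity component if and only if its image in $\Sigma$ is zero.
\item[(U2)] Passing to $B^\vee$ exchanges $X$ and $Y$ and transposes their pairing. For a homomorphism $\phi$, the map induced by $\phi^\vee$ on period lattices is the map induced by $\phi$ on character groups.
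\item[(U3)] The polarization of an ample line bundle $L$ induces an injection $\lambda:Y\to X$, and $\langle y,y'\rangle=y(\lambda y')$ extends to an inner product on $W$. We also write $\lambda$ for the isomorphism $W\to X\otimes\R$.
\item[(U4)] Let $L$ be ample, symmetric and rigidified, with its canonical metric. After a finite extension of $k$, its pullback to $E$ comes from $B_0$. A section $s\in H^0(B,L^n)$ then has a Fourier expansion $\sum_{u\in X}s_u$ on $E$. There are $b\in W$, independent of $s$ and $n$, and $a_u(s)\in\R\cup\{\infty\}$ such that, for all $x\in\Hom(X,\Q)$,
\begin{align*}
-\log_q\sup_{\trop^{-1}(x)}\|s_u\|&=a_u(s)+x(u)+\tfrac n2|x|^2+n\langle b,x\rangle,\\
\sup_{\trop^{-1}(x)}\|s\|&=\max_u\sup_{\trop^{-1}(x)}\|s_u\|.
\end{align*}
The lattice $Y$ acts by isometries, and permutes transitively the $s_u$ with $u$ in a given class modulo $n\lambda(Y)$. Grouping the terms by class decomposes $H^0(B,L^n)$ as a direct sum of subspaces $V_\alpha$, for $\alpha\in X/n\lambda(Y)$, all of the same dimension.
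\end{enumerate}

For an arbitrary $B/k$, these data exist over a finite Galois extension. By functoriality, $T$ descends to a torus over $k$ such that $T(\overline k)\to B(\overline k)$ is Galois equivariant. This map is injective on torsion points, since $Y$ is torsion-free.

Let $\rho(x)$ be the distance from $x\in\Sigma$ to $0$ for the metric in (U3). As in \cite{dJS}, the \textbf{tropical moment} of $(B,L)$ is $\int_\Sigma\rho^2$, taken for the Haar probability measure. If $B$ is defined over a number field $F$ and has split semistable reduction everywhere, let $I_v(B,L)$ be its tropical moment over $F_v$, and put
\[I(B,L)=\frac1{[F:\Q]}\sum_{v\nmid\infty}I_v(B,L)\log q_v.\]
An extension of ramification index $e$ multiplies both $I_v$ and $|\Phi_v|^{1/r_v}$ by $e$. Hence $I(B,L)$ and $\delta(B)$ are independent of $F$. By (U2), $\delta(B^\vee)=\delta(B)$.

\begin{lemma}\label{lem:moment}
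At a place of toric rank $r>0$, we have $I_v(B,L)\ge\frac1{32}\big(|\Phi_v|\,[X:\lambda Y]\big)^{1/r}$. In particular, $I(B,L)\ge\delta(B)/32$.
\end{lemma}

\begin{proof}
The Gram determinant of $Y$ is $\Delta=|\Phi_v|\,[X:\lambda Y]$, so $\Sigma$ has volume $\Delta^{1/2}$. The ball of radius $R=\frac14\Delta^{1/2r}$ has volume at most $(2R)^r\le\frac12\Delta^{1/2}$. Thus $\rho\ge R$ on at least half of $\Sigma$.
\end{proof}

\subsection{The Dual of the Fundamental Group}

\begin{defn}
Let $B/K$ be an abelian variety and $H\subset B(\overline K)$ a finite subgroup. Choose a finite extension $F/K$ over which $B$ is semistable and the points of $H$ are rational. We call $H$ \textbf{neutral} if each of its points reduces into the identity component at every finite place of $F$. We call $H$ \textbf{admissible} if it is neutral and Galois stable, and its Cartier dual is unramified at every finite place of $K$.
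\end{defn}

By (U1), the choice of $F$ does not matter. Admissibility is preserved by finite extensions of $K$. It is also preserved by taking images under $K$-homomorphisms, since these respect identity components and the dual of a quotient of $H$ is a subgroup of the dual of $H$.

\begin{prop}\label{prop:dual}
For every abelian variety $A/K$, the dual $A^\vee$ has an admissible subgroup of order $|\pigeo(\mathcal{A})|$.
\end{prop}

\begin{proof}
The group $\pigeo(\mathcal{A})$ is finite by \cite[Theorem 1.1]{Lu}. The image of $\piet(\Spec\OO_K)$ under the zero section therefore defines a connected finite \'etale cover of $\mathcal{A}$, of degree $|\pigeo(\mathcal{A})|$, to which the zero section lifts. By \cite[Lemma 2.3]{Lu}, its generic fiber is an isogeny $\phi:A'\to A$. Let $G=\ker\phi$ and $H=\ker\phi^\vee$, so that $G$ is the Cartier dual of $H$.

Fix a finite place $v$ and an embedding $\overline K\to\overline{K_v}$. Let $k^{\mathrm{nr}}$ be the maximal unramified extension of $K_v$, and $\Gamma$ its absolute Galois group. A point of $A(k^{\mathrm{nr}})$ extends to a point of $\mathcal{A}$ over the strictly henselian valuation ring of $k^{\mathrm{nr}}$, over which the cover splits. Hence
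\begin{equation}\label{eq:lift}
\phi^{-1}\big(A(k^{\mathrm{nr}})\big)=A'(k^{\mathrm{nr}}).
\end{equation}
In particular, $G$ is unramified at $v$.

Next, $\phi$ induces an isogeny $T'\to T$ of the tori attached to $A'$ and $A$ over $K_v$, whose kernel $G^t$ embeds in $G$. We claim that $G^t=0$. Let $x\in T(k^{\mathrm{nr}})$, and let $x'\in T'(\overline{K_v})$ be a preimage. For $\sigma\in\Gamma$, the element $\sigma(x')/x'$ lies in $G^t$, and its image in $A'$ vanishes by \eqref{eq:lift}. So $\sigma(x')=x'$. Thus $T'(k^{\mathrm{nr}})\to T(k^{\mathrm{nr}})$ is surjective, and we get an injection
\[\Hom(\Gamma,G^t)=H^1(k^{\mathrm{nr}},G^t)\hookrightarrow H^1(k^{\mathrm{nr}},T').\]
The last group vanishes, because $k^{\mathrm{nr}}$ is a perfect field of dimension at most $1$ \cite[II.3.3, III.2.3]{SerGC}. On the other hand, $\Gamma$ has a quotient of order $\ell$ for every prime $\ell$. One adjoins a root of a uniformizer if $v\nmid\ell$, and uses the cyclotomic tower if $v\mid\ell$. This proves the claim.

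So $\phi$ induces an isomorphism on character groups. By (U2), the lift of $\phi^\vee$ to the uniformizing semiabelian varieties is an isogeny that is bijective on period lattices. Every point of $H$ therefore has a lift in the kernel of that isogeny. This lift is a torsion point, so $\trop$ sends it to $0$. As $v$ and the embedding were arbitrary, (U1) shows that $H$ is neutral.
\end{proof}

\section{Proof of Theorem \ref{thm:place}}\label{sec:place}

We prove the bound for all admissible subgroups, since we will need it in that form later.

\begin{prop}\label{prop:place}
Let $B/K$ have dimension $g$ and potentially good reduction at a finite place $v$, of order $m$ in the narrow class group. Then every admissible subgroup $H$ of $B$ satisfies $|H|\le c(g)\,d^{2g}q_v^{\,3g^24^gm}$.
\end{prop}

\begin{proof}
The Cartier dual $G$ of $H$ is an everywhere unramified subgroup of $B'=(B/H)^\vee$, which is isogenous to $B$. Let $p$ be the residue characteristic of $v$, and write $q=q_v$. By \cite[\S2]{ST}, $B'$ acquires good reduction over a totally ramified extension $k/K_v$ of degree at most $c(g)$. Let $\widetilde B/\mathbb{F}_q$ be the reduction, and let $e\le c(g)d$ be the absolute ramification index of $k$.

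We first discard the kernel of reduction $G\to\widetilde B(\overline{\mathbb{F}}_q)$. It is a $p$-group of points of the formal group over the maximal unramified extension of $k$. For a nonzero point $x$ of this formal group, let $\nu(x)\in\Z_{\ge1}$ be the least valuation of its coordinates. The series $[p]$ has linear part $p$, and its terms of degree less than $p$ are divisible by $p$. If $\nu(x)>e/(p-1)$, it follows that $\nu([p]x)=\nu(x)+e$, so $x$ is not torsion. Otherwise $\nu([p]x)\ge p\,\nu(x)$. Hence the exponent $p^a$ of the kernel of reduction is at most $pe/(p-1)\le2e$. Put $G^*=G/G[p^a]$, so that
\[|G|\le(2e)^{2g}|G^*|.\]

Let $\sigma\in\Gal(\overline k/k)$ be a Frobenius element, and let $\alpha_1,\dots,\alpha_{2g}$ be the Frobenius eigenvalues of $\widetilde B$. As a $\sigma$-module, $G^*$ is a quotient of a finite subgroup of $\widetilde B(\overline{\mathbb{F}}_q)$. Its $\ell$-primary part $G_\ell^*$ is therefore a quotient of a $\sigma$-stable lattice $\Lambda_\ell$ in $\Q_\ell\otimes\varprojlim\widetilde B(\overline{\mathbb{F}}_q)[\ell^n]$. The eigenvalues of $\sigma$ on $\Lambda_\ell$ are all the $\alpha_i$ if $\ell\ne p$, and those $\alpha_i$ that are $p$-adic units if $\ell=p$. In both cases, for $1\le r\le2g$, the determinant of $1-\sigma^m$ on $\bigwedge^r\Lambda_\ell$ divides in $\Z_\ell$ the integer
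\[D_r=\prod_{|J|=r}\Big(1-\prod_{j\in J}\alpha_j^m\Big).\]
Since $|\alpha_j|=q^{1/2}$, and $1+x\le x^3$ for $x\ge\sqrt2$, we have $0<|D_r|\le q^{\frac32mr\binom{2g}r}$.

Now write $G_\ell^*\simeq\bigoplus_{i=1}^{2g}\Z/\ell^{n_i}$ with $n_1\ge\dots\ge n_{2g}\ge n_{2g+1}=0$. If $n_r>n_{r+1}$, then
\[Q=\ell^{n_{r+1}}G_\ell^*/\ell^{n_r}G_\ell^*\]
is a quotient Galois module of $G_\ell^*$ that is free of rank $r$ over $\Z/\ell^{n_r-n_{r+1}}$. Its determinant is a character of $\Gal(\overline K/K)$ unramified at all finite places. By class field theory, this character is trivial on $\sigma^m$. So $\bigwedge^rQ$ is a quotient of the cokernel of $1-\sigma^m$ on $\bigwedge^r\Lambda_\ell$, and $\ell^{n_r-n_{r+1}}$ divides $D_r$.

As $|G_\ell^*|=\prod_r\ell^{r(n_r-n_{r+1})}$, we conclude that $|G^*|$ divides $\prod_rD_r^r$. The proposition follows from
\[\tfrac32\sum_rr^2\tbinom{2g}r=3g(2g+1)4^{g-1}\le3g^24^g.\qedhere\]
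\end{proof}

Together with Proposition \ref{prop:dual}, this gives the first assertion of Theorem \ref{thm:place}. For the second, order by norm the primes of $K$ that are trivial in the narrow class group. One of the first $s+1$ is a place of potentially good reduction. By the Chebotarev density theorem its norm is $O_K((s+1)\log(s+2))$, and hence $O_K((s+1)^{4/3})$. We apply the first assertion at this place, with $m=1$. \qed

\section{Abelian Varieties with Bad Reduction}\label{sec:bad}

We now use neutrality. Some sections of an ample line bundle are much smaller on the identity component than elsewhere, and we exploit this to construct a section that is small at the archimedean places. We then evaluate it at the points of a neutral subgroup.

\subsection{Constructing a Small Section}

Let $B$ be an abelian variety of dimension $g$ over a number field $F$, and let $L$ be a symmetric rigidified ample line bundle on it. We take $F$ so large that $B$ is semistable and (U1)--(U4) hold over $F_v$ at each bad place $v$. Give $L$ its canonical metrics, and let $\|s\|_v$ be the supremum norm of a section on $B(\overline{F_v})$. We write $\|s\|_\sigma$ for the norm attached to an embedding $\sigma:F\to\C$.

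Let $\mathcal{B}$ be the identity component of the N\'eron model, and let $\mathcal{L}$ be the rigidified extension of $L$ to $\mathcal{B}$. Since $[2]^*\mathcal{L}\simeq\mathcal{L}^4$, the canonical metrics agree with those defined by $\mathcal{L}$ on the integral points of $\mathcal{B}$.

\begin{lemma}\label{lem:small}
As $n\to\infty$, there are nonzero sections $s\in H^0(\mathcal{B},\mathcal{L}^n)$ with
\[\max_\sigma\log\|s\|_\sigma\le-\tfrac n2I(B,L)+o(n).\]
\end{lemma}

\begin{proof}
Let $N=n^g\chi(L)$, and let $\Lambda\subset H^0(B,L^n)$ be the lattice of sections with $\|s\|_v\le1$ at all finite places. Its rank over $\Z$ is $[F:\Q]N$. Let $\mathbf{B}\subset\Lambda\otimes_\Z\R$ be the unit ball for $\max_\sigma\|\cdot\|_\sigma$. The canonical metrics are semipositive, with arithmetic self-intersection number zero. So the arithmetic Hilbert--Samuel formula \cite[\S1]{Zha} gives
\begin{equation}\label{eq:HS}
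\log\big(\operatorname{vol}\mathbf{B}/\operatorname{covol}\Lambda\big)=o(nN).
\end{equation}

Fix a bad place $v$, and use the notation of (U4). Put $x_u=b+(n\lambda)^{-1}u\in W$. Completing the square, we find that
\begin{equation}\label{eq:square}
-\log_{q_v}\sup_{\trop^{-1}(x)}\|s_u\|=w_u+\tfrac n2|x+x_u|^2,
\end{equation}
with $w_u$ independent of $x$. Thus $q_v^{-w_u}$ is the supremum of $\|s_u\|$ on $E$, and it depends only on the class $\alpha$ of $u$. If $s_\alpha$ is the component of $s$ in $V_\alpha$, it follows that $\|s_\alpha\|_v=q_v^{-w_u}$ and $\|s\|_v=\max_\alpha\|s_\alpha\|_v$. In particular, the completion $\Lambda_v$ is the direct sum of the $\Lambda_v\cap V_\alpha$.

Let $x_\alpha\in\Sigma$ be the common image of the $x_u$ with $u\in\alpha$, and put $m_\alpha=\lfloor\frac n2\rho(x_\alpha)^2\rfloor$. Taking $x=0$ in \eqref{eq:square} shows that $\|s_\alpha\|\le q_v^{-m_\alpha}\|s_\alpha\|_v$ at every point reducing into the identity component. Therefore, the elements of
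\[\Lambda_v'=\bigoplus_\alpha\varpi^{-m_\alpha}(\Lambda_v\cap V_\alpha)\]
have no pole along the special fiber of $\mathcal{B}$. Let $\Lambda'\supset\Lambda$ be the lattice with completions $\Lambda_v'$ at the bad places and $\Lambda_v$ at the others. As $\mathcal{B}$ is regular, $\Lambda'\subset H^0(\mathcal{B},\mathcal{L}^n)$.

The $x_\alpha$ run through a coset of a finite subgroup of $\Sigma$ containing $\Sigma[n]$. So the average of $\rho(x_\alpha)^2$ tends to $I_v(B,L)$. Since the $V_\alpha$ have the same dimension,
\[\log[\Lambda':\Lambda]=[F:\Q]N\big(\tfrac n2I(B,L)+o(n)\big).\]
The lemma now follows from \eqref{eq:HS} and Minkowski's theorem applied to $\Lambda'$.
\end{proof}

\subsection{An Inequality for Neutral Subgroups}

Let $\overline\omega$ be the cotangent space of $\mathcal{B}$ along the zero section, with the hermitian metrics dual to the Riemann forms of $L$. We normalize arithmetic degrees by dividing by $[F:\Q]$, and write $\hat\mu_{\max}$ for the maximal slope. We need two known results.

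\begin{enumerate}
\item[(S)] \emph{Slope bound.} For all $k\ge0$,
\[\hat\mu_{\max}(\Sym^k\overline\omega)\le c(g)\,k\max\{1,h_{\mathrm{F}}(B),\log\chi(L)\}.\]
The case $k=1$ goes back to Bost \cite{Bos}, and is made explicit in \cite{Gau}. The general case follows from Bost's inequality $\hat\mu_{\max}(\Sym^k\overline\omega)\le k(\hat\mu_{\max}(\overline\omega)+c(g))$; see \cite[Appendix]{Gra}.
\item[(Z)] \emph{Zero estimate} (\cite{Phi}; see also \cite{Nak}). Suppose that a nonzero section of $L^n$ vanishes to order at least $k\ge1$ at every point of a finite subgroup $H$. Then there is an abelian subvariety $C\subset B_{\overline F}$ of codimension $j\ge1$ with
\[k^j\,[H:H\cap C]\,\chi(L|_C)\le c(g)\,n^j\chi(L).\]
\end{enumerate}

\begin{prop}\label{prop:key}
Let $B$ be an abelian variety of dimension $g$ over $\overline\Q$, with an ample line bundle $L$ and a neutral subgroup $H$. Put
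\[\tau=\max_{C\ne B}\left(\frac{\chi(L)}{[H:H\cap C]\,\chi(L|_C)}\right)^{1/\codim C},\]
where $C$ runs over the proper abelian subvarieties of $B$. Then
\[I(B,L)\le c(g)\,\tau\,\Big(\max\{1,h_{\mathrm{F}}(B),\log\chi(L)\}+\log^+\frac1\tau\Big).\]
\end{prop}

\begin{proof}
Replacing $L$ by $(L\otimes[-1]^*L)^2$ multiplies $I(B,L)$ and $\tau$ by $4$, and $\chi(L)$ by $4^g$. So we may assume that $L$ is symmetric and very ample. Choose $F$ as in the previous subsection, with $H\subset B(F)$. By neutrality, $H\subset\mathcal{B}(\OO_F)$.

Take $s$ from Lemma \ref{lem:small}. Let $P\in H$ be a point at which the order of vanishing $k$ of $s$ is least. By (Z), we have $k\le c(g)\tau n$. Since $P$ is a section of the smooth group scheme $\mathcal{B}$, the leading term of $s$ at $P$ is a nonzero element
\[\xi\in\Sym^k\omega\otimes P^*\mathcal{L}^n.\]
The arithmetic degree of $P^*\mathcal{L}$ is the N\'eron--Tate height of $P$, which is zero. Hence
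\begin{equation}\label{eq:liouville}
-\frac1{[F:\Q]}\sum_\sigma\log\|\xi\|_\sigma\le\hat\mu_{\max}(\Sym^k\overline\omega).
\end{equation}

For each $\sigma$, pull $L^n$ back to the Lie algebra of $B_\sigma(\C)$ by $z\mapsto P+\exp z$. The pullback has a holomorphic trivialization of norm $e^{-\pi n|z|^2/2}$. In it, $s$ becomes an entire function $\theta$ with $|\theta(z)|\le\|s\|_\sigma e^{\pi n|z|^2/2}$, whose homogeneous part of degree $k$ is $\xi$. By Cauchy's inequality, for any $R>0$ this part is at most $R^{-k}e^{\pi nR^2/2}\|s\|_\sigma$ on the unit sphere. The hermitian norm of a form of degree $k$ is at most $\binom{k+g-1}k^{1/2}=e^{o(n)}$ times its supremum on the sphere. Thus
\[\log\|\xi\|_\sigma\le-\tfrac n2I(B,L)+k\log\tfrac1R+\tfrac\pi2nR^2+o(n).\]
We take $R^2=\min\{1,\tau\}$, and combine this with \eqref{eq:liouville} and (S) to get
\[\tfrac n2I(B,L)\le c(g)\,k\max\{1,h_{\mathrm{F}}(B),\log\chi(L)\}+\tfrac k2\log^+\tfrac1\tau+\tfrac\pi2n\tau+o(n).\]
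Now use $k\le c(g)\tau n$, divide by $n$, and let $n\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ratio}}

Put $B=A^\vee$, $N=|\pigeo(\mathcal{A})|$, $\hh=\hh(A)$ and $\delta=\delta(A)$. Recall that $h_{\mathrm{F}}(B)=h_{\mathrm{F}}(A)$ \cite{Ray}. By \cite[Th\'eor\`eme 1.1]{GR14}, $B$ has an ample line bundle $L$ with $\chi=\chi(L)\le c(g)(d\hh)^{c(g)}$. In particular, $\log\chi\le c(g)\hh$.

To eliminate $\chi$ from the final bound, we use $B$ and its dual together. Let $\lambda_L:B\to A$ be the polarization of $L$, and let $m=\chi^2$ be its degree. Then $m\lambda_L^{-1}$ is the polarization of an ample line bundle $L'$ on $A_{\overline K}$, with $\chi(L')=m^g/\chi$. At a place of toric rank $r>0$, the two polarizations induce maps $Y\to X\to Y$ with composite $m$, so their indices have product $m^r$. Lemma \ref{lem:moment} gives
\[I_v(B,L)\,I_v(A,L')\ge2^{-10}\,m\,|\Phi_v|^{2/r}.\]
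By the Cauchy--Schwarz inequality, $I(B,L)\,I(A,L')\ge2^{-10}m\delta^2$.

We apply Proposition \ref{prop:key} to $(B,L)$ with the subgroup from Proposition \ref{prop:dual}, and to $(A,L')$ with the zero subgroup. As $A$ is geometrically simple, only $C=0$ occurs, and we obtain
\[I(B,L)\le c(g)\,(\chi/N)^{1/g}(\hh+\log N),\qquad I(A,L')\le c(g)\,m\chi^{-1/g}\,\hh.\]
Multiplying these,
\begin{equation}\label{eq:almost}
N^{1/g}\delta^2\le c(g)\,\hh\,(\hh+\log N).
\end{equation}

It remains to absorb $\log N$. The variety $A$ is semistable over $K(A[15])$, so $\delta>0$ implies $1/\delta\le c(g)d$. Since $\log N\le2gN^{1/2g}$, inequality \eqref{eq:almost} gives $N^{1/2g}\le c(g)d^2\hh^2$. Hence $\log N\le c(g)\hh$, and \eqref{eq:almost} becomes $N\le c(g)(\hh/\delta)^{2g}$.

If $A_{\overline K}$ has a principal polarization, we can take $\chi=1$. Lemma \ref{lem:moment} and Proposition \ref{prop:key} then give $\delta\le32I(B,L)\le c(g)N^{-1/g}\hh$ directly. \qed

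\begin{rmk}
For $g=1$ the exponent cannot be lowered. Fix a prime $\ell$. For an isogeny of elliptic curves $\phi:E'\to E$ of degree $\ell$, put $u=\Delta(E',\phi^*\omega)/\Delta(E,\omega)$, where $\omega$ is an invariant differential on $E$. This is a modular unit of degree $\ell-1$ on $X_0(\ell)$. Given an integer $a\ge2$, choose $\phi$ with $u=a$, over a field of degree bounded in terms of $\ell$ over which $E$ is semistable.

At a finite place, $v(u)=v(\Delta')-v(\Delta)-12v(\gamma)$. Here $\Delta',\Delta$ are the minimal discriminants, and $\gamma$ is the integral scalar by which $\phi$ acts on N\'eron differentials. As $v(u)\ge0$, the isogeny is \'etale at each good place. At a bad place its kernel cannot be toric, so $v(\Delta')=\ell v(\Delta)$, and $\phi$ is an isomorphism on identity components and is surjective on component groups. The map of N\'eron models is thus \'etale and separated, with $\ell$ points in every geometric fiber, and so it is finite.

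Consequently $|\pigeo(\mathcal{E})|\ge\ell$ and $\delta(E)=\frac{\log a}{\ell-1}$. As $j$ has degree $\ell+1$ on $X_0(\ell)$, we have $12h_{\mathrm{F}}(E)\sim h(j(E))\sim\frac{\ell+1}{\ell-1}\log a$ as $a\to\infty$. So $\hh(E)/\delta(E)$ tends to $(\ell+1)/12$.
\end{rmk}

\section{One-Parameter Families}\label{sec:family}

We return to an abelian scheme $\mathcal{Z}\to U$ of relative dimension $g$. We first show that bad reduction accounts for a definite part of the height of almost every fiber. We then deduce Theorem \ref{thm:family} and give examples.

\subsection{Bad Reduction of the Fibers}

\begin{lemma}\label{lem:fibers}
\begin{enumerate}
\item[(i)] If there are no cusps, then there is a finite place of $K$ at which every $\mathcal{Z}_t$, for $t\in U(K)$, has potentially good reduction.
\item[(ii)] Suppose that there is at least one cusp, and at least three if $\overline U$ has genus $0$. Then there is $\eta>0$ such that $\delta(\mathcal{Z}_t)\ge\eta\max\{1,h_{\mathrm{F}}(\mathcal{Z}_t)\}$ for all but finitely many $t\in U(K)$.
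\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite cover $f:V\to\overline U$ of smooth projective curves over which $Z$ becomes semistable. Let $D$ be the reduced divisor of cusps, and $D'$ its reduced preimage. The pullback of $\mathcal{Z}$ extends to a semiabelian scheme $\mathcal{G}$ over $V$, which is abelian exactly outside $D'$. Also $f^*D\le(\deg f)D'$. For a large finite set of places $S$, containing the archimedean ones, all of this spreads out over $\OO_{K,S}$, with both curves smooth and proper and with $D'$ \'etale over the base.

Given $t\in U(K)$, choose $t'\in V(F)$ above it, where $F$ is a number field over which $\mathcal{Z}_t$ is semistable. Then $t'$ extends to an $\OO_{F,S}$-point, and $t'^*\mathcal{G}$ is a semiabelian model of $(\mathcal{Z}_t)_F$. If $D$ is empty, this model is abelian, which proves (i).

For (ii), let $w$ be a place of $F$, not above $S$, at which $t'$ meets $D'$ with multiplicity $k_w>0$. Let $R$ be the completed strict local ring of the model of $V$ at the reduction of $t'$. It is regular, and $D'$ is cut out by a prime element $z\in R$. Let $X$ and $Y$ be the character group and the period lattice of $\mathcal{G}_R$; they have rank $r_w>0$.

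The degeneration data of $\mathcal{G}_R$ give a bilinear pairing from $Y\times X$ to the divisors of $\Spec R$ supported on the non-abelian locus. This pairing is compatible with pullback, and over a discrete valuation ring it is the pairing defined by $\trop$ \cite[Chapter III, \S\S8, 10]{FC}. It therefore equals $\beta\cdot\operatorname{div}(z)$ for an integer-valued pairing $\beta$, and the pairing of $\mathcal{Z}_t$ at $w$ is $k_w\beta$. By (U1),
\[|\Phi_w|=k_w^{r_w}|\det\beta|\ge k_w^{r_w}.\]
Summing over $w$, we obtain
\begin{equation}\label{eq:counting}
\delta(\mathcal{Z}_t)\ge\frac1{[F:\Q]}\sum_wk_w\log q_w\ge\frac{N_S(D,t)}{\deg f},
\end{equation}
where $N_S(D,t)=\frac1d\sum_{v\notin S}(t\cdot D)_v\log q_v$ is the counting function of $D$.

Let $h_D\ge0$ be a Weil height for $D$, and put $h=h_D/\deg D$. We have $h_D(t)=N_S(D,t)+m_S(D,t)+O(1)$, where $m_S$ is the sum of the local heights over $S$. For any $\varepsilon>0$, the approximation theorems of Roth and Siegel (see \cite[Chapter 7]{SerMW} and \cite[Chapters 6, 14]{BG}) say that, for $t\in U(K)$,
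\[m_S(D,t)\le\begin{cases}(2+\varepsilon)h(t)+O(1)&\text{if $\overline U$ has genus $0$,}\\ \varepsilon h(t)+O(1)&\text{otherwise.}\end{cases}\]
With $\varepsilon=\frac12$, our hypothesis on $\deg D$ gives $N_S(D,t)\ge\frac12h(t)-O(1)$. On the other hand, $h_{\mathrm{F}}(\mathcal{Z}_t)=O(1+h(t))$, by the comparison of the Faltings height with a Weil height on the moduli space (\cite{Fal}, \cite{Paz}). Only finitely many $t\in U(K)$ have $h(t)$ below a given bound, so (ii) follows from \eqref{eq:counting}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:family}}

Hypotheses (a) and (b) are unchanged on passing to the dual abelian scheme. By Proposition \ref{prop:dual}, and since each $\pigeo(\mathcal{A}_t)$ is finite, it is enough to prove the following.

\begin{prop}
Under hypothesis (a) or (b), there is a constant $M$ such that, for all but finitely many $t\in U(K)$, every admissible subgroup of $\mathcal{Z}_t$ has order at most $M$.
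\end{prop}

\begin{proof}
We are free to shrink $U$. Suppose first that (b) holds. If there are no cusps, we conclude by Lemma \ref{lem:fibers}(i) and Proposition \ref{prop:place}.

Otherwise, fix a relatively ample line bundle $L$ on $\mathcal{Z}$, and let $\chi=\chi(L_t)$, which does not depend on $t$. Let $t$ satisfy the inequality of Lemma \ref{lem:fibers}(ii), and let $H\subset\mathcal{Z}_t$ be admissible. Define $\tau$ for $(\mathcal{Z}_t,L_t,H)$ as in Proposition \ref{prop:key}. Combining that proposition with Lemma \ref{lem:moment}, and dividing by $\max\{1,h_{\mathrm{F}}(\mathcal{Z}_t)\}$, we get
\[\eta\le c(g)\,\tau\Big(1+\log\chi+\log^+\frac1\tau\Big).\]
So $\tau\ge\tau_0$ for some $\tau_0\in(0,1]$ independent of $t$ and $H$. With $M=\chi\tau_0^{-g}$, this means that there is a proper abelian subvariety $C$ of $(\mathcal{Z}_t)_{\overline K}$ such that
\[[H:H\cap C]\,\chi(L_t|_C)\le M.\]

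The nonzero proper abelian subvarieties $C$ of the geometric fibers with $\chi(L|_C)\le M$ have finitely many Hilbert polynomials. They are therefore parametrized by a scheme of finite type over $U$. Its image in $U$ is constructible, and misses the generic point because $Z$ is geometrically simple. So the image is finite. For $t$ outside it we must have $C=0$, and then $|H|\le M$.

Now suppose that (a) holds. Let $V\to\overline U$ be the finite cover given by the field of definition of the geometric endomorphisms of $Z$. The inertia group at any point of $\overline U$ acts unipotently on the Tate module of $Z$, and hence on these endomorphisms. It acts on the latter through a finite group, so it acts trivially. Thus $V\to\overline U$ is \'etale. By the Chevalley--Weil theorem, all points of $V$ above $\overline U(K)$ are defined over a single finite extension $K'/K$. Enlarging $K'$, we may assume that the components of $V_{K'}$ are geometrically connected. Since admissible subgroups remain admissible over $K'$, we may replace $K$ by $K'$ and $\overline U$ by one of these components.

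After shrinking $U$, we then have an isogeny $\psi:\mathcal{Z}\to\prod_i\mathcal{Z}_i$, where the generic fiber of each $\mathcal{Z}_i$ is geometrically simple and semistable. We claim that each $\mathcal{Z}_i$ satisfies (b). If not, $\overline U$ has genus $0$ and $\mathcal{Z}_i$ has one or two cusps. By semistability, $\mathcal{Z}_i$ then extends over the complex numbers to an abelian scheme over $\C$ or $\C^\times$. Its period map, from the universal cover $\C$ to the Siegel upper half space, is constant by Liouville's theorem. So its monodromy is finite, which contradicts the existence of a cusp.

Finally, if $H\subset\mathcal{Z}_t$ is admissible, so is its image $H_i$ in each $\mathcal{Z}_{i,t}$. As $|H|\le\deg\psi\cdot\prod_i|H_i|$, case (a) follows from case (b).
\end{proof}

\subsection{Examples}

Theorem \ref{thm:family} bounds $|\pigeo(\mathcal{A}_t)|$ independently of $t\in U(K)$ in each of the following families.

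\begin{enumerate}
\item Any abelian scheme over a curve with a full level $N$ structure, where $N\ge3$. It is semistable by Raynaud's criterion.
\item The Jacobians of the smooth members of a Lefschetz pencil on a smooth projective surface over $K$, for example a general pencil of plane curves of any degree at least $3$. The singular members are nodal, so (a) holds.
\item The Jacobians of the curves $y^2=(x-t)f(x)$, where $f\in K[x]$ is squarefree of degree $2g\ge4$. The monodromy is Zariski dense in $\mathrm{Sp}_{2g}$ \cite[\S10.1]{KS}, so the generic fiber is geometrically simple. At each root of $f$ the curve is irreducible with one node. Hence there are at least four cusps, and (b) holds.
\end{enumerate}

\begin{rmk}
Lemma \ref{lem:fibers}(ii) needs a hypothesis on the number of cusps. The $j$-line has one cusp, and every integral $j$-invariant gives $\delta=0$. Our argument therefore does not replace Merel's theorem in Lu's bound for all elliptic curves. It does do so for the Legendre family, which has three cusps.
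\end{rmk}

\begin{thebibliography}{SerMW}
\bibitem[BC]{BC} J.-B. Bost and F. Charles, \emph{Quasi-projective and formal-analytic arithmetic surfaces}, arXiv:2206.14242.
\bibitem[BG]{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.
\bibitem[BL]{BL} S. Bosch and W. L\"utkebohmert, \emph{Degenerating abelian varieties}, Topology 30 (1991).
\bibitem[Bos]{Bos} J.-B. Bost, \emph{P\'eriodes et isog\'enies des vari\'et\'es ab\'eliennes sur les corps de nombres}, Ast\'erisque 237 (1996).
\bibitem[CT]{CT} A. Cadoret and A. Tamagawa, \emph{Uniform boundedness of $p$-primary torsion of abelian schemes}, Invent. Math. 188 (2012).
\bibitem[CX]{CX} P. L. Clark and X. Xarles, \emph{Local bounds for torsion points on abelian varieties}, Canad. J. Math. 60 (2008).
\bibitem[dJS]{dJS} R. de Jong and F. Shokrieh, \emph{Faltings height and N\'eron--Tate height of a theta divisor}, Compos. Math. 158 (2022).
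\bibitem[EHK]{EHK} J. Ellenberg, C. Hall and E. Kowalski, \emph{Expander graphs, gonality, and variation of Galois representations}, Duke Math. J. 161 (2012).
\bibitem[Fal]{Fal} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983).
\bibitem[FC]{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of Abelian Varieties}, Springer, 1990.
\bibitem[FRSS]{FRSS} T. Foster, J. Rabinoff, F. Shokrieh and A. Soto, \emph{Non-Archimedean and tropical theta functions}, Math. Ann. 372 (2018).
\bibitem[Gau]{Gau} \'E. Gaudron, \emph{Some explicit computations in Arakelov geometry of abelian varieties}, J. Ramanujan Math. Soc. 34 (2019).
\bibitem[GG]{GG} Z. Gao and K. Gu, \emph{Uniformity in rational torsion and small points on abelian varieties}, arXiv:2608.22285.
\bibitem[GR14]{GR14} \'E. Gaudron and G. R\'emond, \emph{Polarisations et isog\'enies}, Duke Math. J. 163 (2014).
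\bibitem[GR25]{GR25} \'E. Gaudron and G. R\'emond, \emph{Nombre de petits points sur une vari\'et\'e ab\'elienne}, J. Inst. Math. Jussieu (2025).
\bibitem[Gra]{Gra} P. Graftieaux, \emph{Formal groups and the isogeny theorem}, Duke Math. J. 106 (2001).
\bibitem[HS]{HS} M. Hindry and J. H. Silverman, \emph{The canonical height and integral points on elliptic curves}, Invent. Math. 93 (1988).
\bibitem[KL]{KL} N. M. Katz and S. Lang, \emph{Finiteness theorems in geometric classfield theory}, Enseign. Math. 27 (1981).
\bibitem[KS]{KS} N. M. Katz and P. Sarnak, \emph{Random Matrices, Frobenius Eigenvalues, and Monodromy}, American Mathematical Society, 1999.
\bibitem[Lu]{Lu} F. Lu, \emph{Finiteness for \'etale fundamental groups of N\'eron models}, arXiv:2607.00232.
\bibitem[LY]{LY} N. Looper and J. W. Yap, \emph{Uniform boundedness of small points on abelian varieties over function fields}, arXiv:2603.23396.
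\bibitem[Nak]{Nak} M. Nakamaye, \emph{Multiplicity estimates on commutative algebraic groups}, J. Reine Angew. Math. 607 (2007).
\bibitem[Paz]{Paz} F. Pazuki, \emph{Theta height and Faltings height}, Bull. Soc. Math. France 140 (2012).
\bibitem[Phi]{Phi} P. Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France 114 (1986).
\bibitem[Ray]{Ray} M. Raynaud, \emph{Hauteurs et isog\'enies}, Ast\'erisque 127 (1985).
\bibitem[SerGC]{SerGC} J.-P. Serre, \emph{Galois Cohomology}, Springer, 1997.
\bibitem[SerMW]{SerMW} J.-P. Serre, \emph{Lectures on the Mordell--Weil Theorem}, Vieweg, 1997.
\bibitem[ST]{ST} J.-P. Serre and J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968).
\bibitem[Ste]{Ste} B. Steklov, \emph{Galois coinvariants and fundamental groups of arithmetic schemes}, arXiv:2610.16760.
\end{thebibliography}

\end{document}
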